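\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLM}{Claim}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{OBS}[THM]{Observation}
\theoremstyle{remark}
\newtheorem{REM}[THM]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\restr}{\mathord{\upharpoonright}}
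\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{Finite and infinite Ramsey theorems for echeloned spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gheysens, Pavlica, Pech, Pech, and Schneider proved that finite ordered echeloned spaces form a Ramsey class. We make this theorem quantitative. If the coloured space has $a$ points and $m$ nonzero distances, then the Ramsey number is bounded by a tower of height $a+m$, whatever the target space and the number of colours, and height $\max\{a,m\}$ is necessary. Thus the height needed for spaces with $a$ points is $a^2/2+O(a)$.

We then consider infinite targets. Every finite echeloned space with at least two points has infinite big Ramsey degree. The same argument settles a problem of Hubi\v{c}ka, Kone\v{c}n\'y, Todor\v{c}evi\'c, and Zucker on the generic equivalence relation on pairs. On the other hand, if there is a measurable cardinal, then one uncountable space witnesses the Ramsey property for all targets of order type $\omega$ with well-ordered distances.
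\end{abstract}

\maketitle

A Ramsey theorem asserts that a sufficiently rich host structure exists. For Ramsey's original theorem much more is known: the host needs to be no larger than a tower of exponentials whose height is the size of the coloured sets (see \cite{ER52}), and the theorem persists for infinite targets. For classes of structures, information of either kind is harder to obtain.

Echeloned spaces were introduced by Gheysens, Pavlica, Pech, Pech, and Schneider \cite{GPPPS}. They retain from a metric only the order of its distances. The Ramsey theorem \cite[Theorem 4.6]{GPPPS} says that for finite ordered echeloned spaces $\bA,\bB$ and every $k$ there is a finite $\bC$ with $\bC\to(\bB)^{\bA}_k$. Its proof combines a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN19} with extreme amenability, and gives no estimate for $\bC$. The parallel results of Barto\v{s}, Kubi\'s, Kwiatkowska, and Malicki \cite{BKKM} on two-sorted ultrametric spaces are qualitative too. Good estimates are known in related situations where single edges are coloured: for ordered graphs \cite[Theorem 5.9]{CFLS}, edge-ordered graphs \cite{FL20}, and hypergraphs \cite{CDLRS}. We do not improve those. Our concern is an arbitrary $\bA$, for which we know of no earlier bound by a tower whose height depends on $\bA$ alone.

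Section~\ref{sec_label} fixes the notation. In Section~\ref{sec_transfer} we show that a colouring of a quasirandom edge-labelled graph can be imitated by a table which no longer refers to the points of the graph (see Theorem~\ref{transfer}). This is the main tool.

Section~\ref{sec_bounds} contains the main result (see Theorems~\ref{upper} and~\ref{lower}). Let $\bA$ have $a\geq2$ points and $m$ nonzero distances, and let $R(\bA,\bB;k)$ be the least size of a host. Then
\[
\tw_{\max\{a,m\}}(k^{c'})\ \leq\ R(\bA,\bB;k)\ \leq\ \tw_{a+m}\bigl((k|B|)^{c}\bigr),
\]
where $\tw_h$ is the tower function of height $h$, and $c,c'>0$ depend only on $a$. The upper bound holds for all $\bB$ and all $k\geq 2$. The lower bound holds for a suitable fixed $\bB$ and all large $k$. So the height is determined up to a factor of $2$ for each $\bA$, and asymptotically in the worst case. Its exact value remains open. The proof uses neither the partite construction nor topological dynamics.

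In Section~\ref{sec_big} we show that no countable host works when the target is the countable universal homogeneous echeloned space $\bF$, even if any bounded number of colours is tolerated (see Corollary~\ref{bigdeg}). We also obtain a negative answer to \cite[Problem 1.3]{HKTZ} (see Corollary~\ref{equivpairs}).

In Section~\ref{sec_infinite} we recover a Ramsey theorem for countable targets by passing to an uncountable host (see Theorem~\ref{infinite}). This section assumes a measurable cardinal. All earlier results are theorems of ZFC.

\section{Echeloned spaces and labellings}\label{sec_label}

We identify a natural number $N$ with $\{0,\dots,N-1\}$ and write $[X]^r$ for the set of $r$-element subsets of $X$. If $g$ is defined on $[I]^r$ and $J\subseteq I$, then $g\restr J$ is its restriction to $[J]^r$. Increasing maps are strictly increasing, and logarithms are natural. Put $\tw_1(x)=x$ and $\tw_{h+1}(x)=2^{\tw_h(x)}$.

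\begin{DEF}[\cite{GPPPS}]
An \emph{echeloned space} is a non-empty set $X$ with a total preorder on $X^2$ whose least equivalence class is the diagonal, and in which $(x,y)$ is always equivalent to $(y,x)$. It is \emph{ordered} if it also carries a linear order $\prec$ on $X$. An \emph{embedding} is a map that preserves and reflects this structure.
\end{DEF}

We call the equivalence classes other than the diagonal \emph{levels}. They form a chain and play the role of the nonzero distances. A \emph{labelling} $\lambda\colon[X]^2\to L$ with values in a chain $L$ makes $X$ an echeloned space whose chain of levels is $\im\lambda$, and every echeloned space arises in this way.

\begin{OBS}\label{patterns}
Let $\bA$ be a finite ordered echeloned space with $a$ points and $m$ levels. For every chain $J$ with $a$ elements and every $S\in[L]^m$ there is exactly one labelling $g^{\bA}_{J,S}$ of $[J]^2$ with image $S$ that makes $J$ a copy of $\bA$. In particular, if $I$ is a chain labelled by $g\colon[I]^2\to D\subseteq L$ and $J\subseteq I$ is a copy of $\bA$, then $g\restr J=g^{\bA}_{J,S}$ for some $S\in[D]^m$.
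\end{OBS}

We write $\bC\to(\bB)^{\bA}_{k,t}$ if for every colouring of the embeddings $\bA\hookrightarrow\bC$ with $k$ colours there is a copy of $\bB$ in $\bC$ such that the embeddings into this copy receive at most $t$ colours. We omit $t$ when $t=1$. For finite ordered $\bA$ we identify embeddings with their images. If $\bB$ is finite and ordered as well, then $R(\bA,\bB;k)$ is the least size of an ordered echeloned space $\bC$ with $\bC\to(\bB)^{\bA}_k$.

Let $R_h(n;k)$ be the least $N$ such that every $k$-colouring of $[N]^h$ has a homogeneous set of size $n$. Erd\H{o}s and Rado \cite{ER52} proved that, for a constant $c_h$ and all $n\geq h$ and $k\geq2$,
\begin{equation}\label{ER}
R_h(n;k)\leq\tw_h\bigl((nk)^{c_h}\bigr).
\end{equation}

\section{Colourings of quasirandom labellings}\label{sec_transfer}

For echeloned spaces we only need labels on pairs, but $r$-element sets are no harder to treat. Throughout this section $2\leq r\leq a\leq n\leq N$ and $k\geq2$, and $L$ is a set of size $M\geq2$. Let $V_u$ $(u\in N)$ be disjoint sets of size $T$. For $J\subseteq N$ put $V_J=\prod_{u\in J}V_u$. If $x\in V_I$ and $J\subseteq I$, then $x_J$ is the projection of $x$ to $V_J$. A \emph{cylinder intersection} in $V_J$ is a set of the form
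\[
\{x\in V_J\mid x_{J\setminus\{u\}}\in X_u\text{ for all }u\in J\},\qquad\text{where }X_u\subseteq V_{J\setminus\{u\}}.
\]

\begin{DEF}
A labelling $\lambda\colon\bigcup_{J\in[N]^r}V_J\to L$ is \emph{$\rho$-uniform} if
\[
\bigl|\,|X\cap\lambda^{-1}(\ell)|-|X|/M\,\bigr|\leq\rho T^r
\]
for all $J\in[N]^r$, all cylinder intersections $X\subseteq V_J$, and all $\ell\in L$.
\end{DEF}

\begin{LEM}\label{exists}
If $T\geq rNM/\rho^2$, then there is a $\rho$-uniform labelling.
\end{LEM}
\begin{proof}
Choose the labels independently and uniformly. Each $V_J$ with $|J|=r$ contains at most $2^{rT^{r-1}}$ cylinder intersections. By Hoeffding's inequality, the probability of failure is at most $N^rM\,2^{rT^{r-1}}\cdot2\exp(-2\rho^2T^r)<1$.
\end{proof}

The next proof draws on two known ideas. One is to regularise by entropy increments, as in Tao \cite{Tao06}, with the help of randomly sampled reference points, as in Ishigami \cite{Ish06}. The other is to generate a random array subset by subset, as in the Aldous--Hoover representation (see \cite{Ald81}, and \cite{DTV} for finite versions). We run this generation for all possible labels at once.

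\begin{THM}\label{transfer}
There is a constant $c=c(a)$ with the following property. Let $\lambda$ be $\rho$-uniform, where $\rho\leq\exp(-(kMN)^{cn^r})$, and let $\chi\colon\bigcup_{J\in[N]^a}V_J\to k$. Then there are colours $Z(J,h)\in k$, for $J\in[N]^a$ and $h\colon[J]^r\to L$, such that for every $I\in[N]^n$ and every $g\colon[I]^r\to L$ some $x\in V_I$ satisfies
\begin{equation}\label{realise}
\lambda(x_J)=g(J)\quad\text{for all }J\in[I]^r,\qquad
\chi(x_J)=Z(J,g\restr J)\quad\text{for all }J\in[I]^a.
\end{equation}
\end{THM}

\begin{proof}
Put $Q=kMN$, $\epsilon=1/(2N^nM^{2n^r})$, and $\calJ=\{J\subseteq N\mid |J|\leq a\}$. Call a quantity \emph{moderate} if it is at most $Q^{c'n^r}$ for some $c'$ depending only on $a$. Both $1/\epsilon$ and $|\calJ|$ are moderate. Fix a linear order of $\calJ$ in which smaller sets come first.

Let $x^t_u$ $(u\in N,\ t\geq0)$ be independent random points, with $x_u^t$ uniform in $V_u$. Those with $t\geq1$ are the \emph{reference points}. For $J\in\calJ$ and an integer $s\geq0$, consider all tuples $(x_u^{t_u})_{u\in K}$ such that
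\[
J\subseteq K\subseteq N,\qquad t_u=0\text{ for }u\in J,\qquad 1\leq t_u\leq s\text{ for }u\in K\setminus J.
\]
Let $Y(J,s)$ be the list of the values of $\lambda$ on those with $|K|=r$ and of $\chi$ on those with $|K|=a$, indexed by $K$ and $(t_u)_{u\in K}$. It depends only on $x^0_J$ and the reference points. It has at most $2N^a(s+1)^a$ entries, each with at most $Q$ possible values. If $|J|=r$, then $\lambda(x_J^0)$ is an entry, and if $|J|=a$, then $\chi(x_J^0)$ is an entry.

Given a sequence $\mathbf s$ of integers $s_0\geq\dots\geq s_a=0$, put
\[
Y_J=Y(J,s_{|J|}),\qquad P_J=(Y_I)_{I\subsetneq J},\qquad E_J=(Y_{J'})_{J'\text{ before }J}.
\]
Note that $P_J$ is part of $E_J$. Below, $H$ denotes Shannon entropy.

\begin{CLM}\label{clm_indep}
There is a choice of $\mathbf s$, with $s_0$ moderate, such that
\[
\sum_{J\in\calJ}\bigl(H(Y_J\mid P_J)-H(Y_J\mid E_J)\bigr)\leq\epsilon/2.
\]
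\end{CLM}
\begin{proof}[Proof of the claim]
The term with $J=\emptyset$ vanishes. Let $|J|=j\geq1$, write $f_J(\mathbf s)=H(Y_J\mid P_J)$, and let $\mathbf s'$ arise from $\mathbf s$ by adding $1$ to each of $s_0,\dots,s_{j-1}$. We first show that
\begin{equation}\label{insert}
H(Y_J\mid E_J)\geq f_J(\mathbf s').
\end{equation}
To this end we turn the points $x_u^0$ with $u\notin J$ into reference points. Define an array $\tilde x$ by
\[
\tilde x^0_u=x^0_u\ \ (u\in J),\qquad
\tilde x^{s_j+1}_u=x^0_u\ \ (u\notin J),\qquad
\tilde x^t=x^t\ \ (1\leq t\leq s_j),\qquad
\tilde x^{t+1}=x^t\ \ (t>s_j),
\]
and fill the remaining places with new independent uniform points. Then $\tilde x$ has the same law as $x$. Write $\tilde Y$ for the lists computed from $\tilde x$. We have $\tilde Y(J,s_j)=Y_J$.

If $J'$ comes before $J$, then $I=J\cap J'$ is a proper subset of $J$, and $s_j\leq s_{|J'|}\leq s_{|I|}$. Take a tuple that contributes to $Y_{J'}$. Its coordinates $u\in I$ equal $\tilde x^0_u$. Each of its other coordinates equals $\tilde x_u^t$ for some $1\leq t\leq s_{|I|}+1$. Hence $Y_{J'}$ is a sublist of $\tilde Y(I,s_{|I|}+1)$. So $E_J$ is a function of $(\tilde Y(I,s_{|I|}+1))_{I\subsetneq J}$, and \eqref{insert} follows.

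Now define, successively for $j=a,a-1,\dots,1$,
\[
b_j=2N^a(1+D_j+\dots+D_{a-1})^a\log Q,\qquad D_{j-1}=\lceil 2|\calJ|\,b_j/\epsilon\rceil .
\]
All these numbers are moderate. Choose $d_i\in\{0,\dots,D_i-1\}$ uniformly and independently, and put $s_i=d_i+\dots+d_{a-1}$. For $|J|=j$ we have $H(Y_J)\leq b_j$, and passing from $\mathbf s$ to $\mathbf s'$ amounts to adding $1$ to $d_{j-1}$. With the other $d_i$ fixed, the average of $f_J(\mathbf s)-f_J(\mathbf s')$ over $d_{j-1}$ telescopes. It is therefore at most $b_j/D_{j-1}\leq\epsilon/(2|\calJ|)$. By \eqref{insert}, the sum in the claim has average at most $\epsilon/2$.
\end{proof}

Fix such an $\mathbf s$.

\begin{CLM}\label{clm_label}
If $c$ is large enough, then $\log M-H(\lambda(x^0_J)\mid P_J)\leq\epsilon/(2|\calJ|)$ for all $J\in[N]^r$.
\end{CLM}
\begin{proof}[Proof of the claim]
Conditioning does not increase entropy, so it suffices to prove this for every fixed value of the reference points. Then each $Y_I$ is a function of $x_I^0$. Hence the fibres of $P_J$ partition $V_J$ into at most $W$ cylinder intersections, where $\log W$ is moderate. Let $X$ be a non-empty fibre, let $\mu=|X|/T^r$, and let $p_\ell$ be the frequency of the label $\ell$ in $X$. By uniformity $Mp_\ell-1\leq M\rho/\mu$, so
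\[
\log M+\sum_\ell p_\ell\log p_\ell=\sum_\ell p_\ell\log(Mp_\ell)\leq\sum_\ell p_\ell(Mp_\ell-1)\leq M\rho/\mu.
\]
Multiplying by $\mu$ and summing over the fibres gives the bound $WM\rho$. This is at most $\epsilon/(2|\calJ|)$ if $c$ is large in terms of $a$.
\end{proof}

Let $p$ be the law of $(Y_J)_{J\in\calJ}$. For $|J|\neq r$ let $\pi_J$ be the conditional law of $Y_J$ given $P_J$. For $|J|=r$ and $\ell\in L$ let $\pi_J^\ell$ be the conditional law of $Y_J$ given $P_J$ and $\lambda(x_J^0)=\ell$. Where a condition has probability zero, choose the law arbitrarily among laws on lists of the right shape, subject to one rule: under $\pi_J^\ell$ the entry that stands for $\lambda(x^0_J)$ is always $\ell$.

We now generate a random table. Going through $\calJ$ in order, choose a list $Y_{J,h}$ for every $h\colon[J]^r\to L$, using new randomness each time. (If $|J|<r$, the only $h$ is the empty map.) The list $Y_{J,h}$ is drawn from $\pi_J$, or from $\pi_J^{h(J)}$ if $|J|=r$, with $(Y_{I,h\restr I})_{I\subsetneq J}$ as the value of $P_J$. For $|J|=a$ let $Z(J,h)$ be the entry of $Y_{J,h}$ that stands for $\chi(x_J^0)$.

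Let $G\colon[N]^r\to L$ be uniformly random and independent of the table, and let $p^*$ be the law of $Y^G=(Y_{J,G\restr J})_{J\in\calJ}$. Thus $p^*$ is the product of the kernels $\pi_J$ for $|J|\neq r$ and $M^{-1}\sum_\ell\pi_J^\ell$ for $|J|=r$. In particular, $p^*$ is positive on the support of $p$. For $|J|=r$ we have
\[
H(Y_J\mid P_J,\lambda(x_J^0))=H(Y_J\mid P_J)-H(\lambda(x_J^0)\mid P_J).
\]
The chain rule and the two claims therefore give
\[
\mathbb E_p\log\frac{p}{p^*}
=\sum_{J\in\calJ}\bigl(H(Y_J\mid P_J)-H(Y_J\mid E_J)\bigr)
+\sum_{J\in[N]^r}\bigl(\log M-H(\lambda(x_J^0)\mid P_J)\bigr)\leq\epsilon .
\]
By Jensen's inequality, $p^*(\supp p)=\mathbb E_p(p^*/p)\geq e^{-\epsilon}\geq1-\epsilon$.

Call a pair $(I,g)$ \emph{bad} if no $x\in V_I$ satisfies \eqref{realise}. This event depends only on the table. If $G\restr I=g$ and $Y^G\in\supp p$, then some outcome of the array $(x^t_u)$ produces the lists $Y^G$, and its part $x^0_I$ satisfies \eqref{realise}. Consequently,
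\[
\Pr[(I,g)\text{ is bad}]\cdot M^{-\binom nr}\leq\Pr[Y^G\notin\supp p]\leq\epsilon.
\]
There are at most $N^nM^{\binom nr}$ pairs $(I,g)$, so the expected number of bad pairs is at most $1/2$. Hence some table has none.
\end{proof}

\section{The Ramsey property with bounds}\label{sec_bounds}

Theorem~\ref{transfer} separates the position of a copy of $\bA$ from its levels, and Ramsey's theorem can be applied to each in turn.

\begin{THM}\label{upper}
For every $a\geq2$ there is a constant $c$ such that the following holds. If $\bA$ is an ordered echeloned space with $a$ points and $m$ levels, $\bB$ is one with $n$ points, and $k\geq2$, then
\[
R(\bA,\bB;k)\leq\tw_{a+m}\bigl((nk)^c\bigr).
\]
\end{THM}
\begin{proof}
We may assume that $\bA$ embeds into $\bB$. Put
\[
N=R_a(n;k),\qquad M=R_m(n^2;kN^n).
\]
Let $r=2$, let $L$ be the chain $M$, and let $\rho$ be the largest value allowed in Theorem~\ref{transfer}. By Lemma~\ref{exists} there is a $\rho$-uniform labelling with $T=\lceil2NM/\rho^2\rceil$. Label the pairs inside each $V_u$ arbitrarily, and order the points so that $V_0\prec\dots\prec V_{N-1}$. This defines an ordered echeloned space $\bC$.

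Let $\chi$ be a $k$-colouring of the copies of $\bA$ in $\bC$. Extend it arbitrarily to all $a$-element sets, and let $Z$ be given by Theorem~\ref{transfer}. For each $S\in[M]^m$, the colouring $J\mapsto Z(J,g^{\bA}_{J,S})$ of $[N]^a$ has a homogeneous set $I_S$ of size $n$, say of colour $\gamma_S$. The pair $(I_S,\gamma_S)$ takes at most $kN^n$ values, and $\bB$ has fewer than $n^2$ levels. So there is $D\subseteq M$, with as many elements as $\bB$ has levels, such that $(I_S,\gamma_S)$ has the same value $(I,\gamma)$ for all $S\in[D]^m$.

Take $x\in V_I$ satisfying \eqref{realise} for $g=g^{\bB}_{I,D}$. Its points form a copy of $\bB$. By Observation~\ref{patterns}, every copy $x_J$ of $\bA$ in it has $g\restr J=g^{\bA}_{J,S}$ for some $S\in[D]^m$. Hence $\chi(x_J)=\gamma$, and $\bC\to(\bB)^{\bA}_k$.

It remains to estimate $|C|=NT$. We use $\tw_m\circ\tw_a=\tw_{a+m-1}$, and $\tw_h(x)^y\leq\tw_h(xy)$ for $h,x\geq2$ and $y\geq1$. As $m\leq\binom a2$, all implied constants depend only on $a$. Two applications of \eqref{ER} give
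\[
kN^n\leq\tw_a\bigl((nk)^{O(1)}\bigr),\qquad M\leq\tw_{a+m-1}\bigl((nk)^{O(1)}\bigr).
\]
Therefore $NT\leq\exp\bigl((kMN)^{O(n^2)}\bigr)\leq\tw_{a+m}\bigl((nk)^{O(1)}\bigr)$.
\end{proof}

The same method bounds the hosts in the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR77} and Abramson and Harrington \cite{AH78} for ordered hypergraphs. Here all copies are induced.

\begin{COR}
Let $\bA$ and $\bB$ be ordered $r$-uniform hypergraphs with $a$ and $n$ vertices, where $2\leq r\leq a\leq n$, and let $k\geq2$. Then $\bC\to(\bB)^{\bA}_k$ for some ordered $r$-uniform hypergraph $\bC$ with at most $\tw_{a+1}((nk)^{c})$ vertices, where $c$ depends only on $a$.
\end{COR}
\begin{proof}
Use the two labels ``edge'' and ``non-edge'', put $N=R_a(n;k)$, and obtain $\bC$ and $Z$ from Lemma~\ref{exists} and Theorem~\ref{transfer} as above. Let $h_J$ be the labelling that makes $J\in[N]^a$ a copy of $\bA$. Choose $I\in[N]^n$ homogeneous for $J\mapsto Z(J,h_J)$, and apply \eqref{realise} to the labelling that makes $I$ a copy of $\bB$. The host has at most $\exp((2kN)^{O(n^r)})$ vertices.
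\end{proof}

For the lower bound we adapt the stepping-up method of Erd\H{o}s and Hajnal (see \cite[Section 4.7]{GRS}). Order $\{0,1\}^N$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. For $x<y<z$ we have
\[
\delta(x,y)\neq\delta(y,z),\qquad\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\]
Call the triple \emph{rising} if $\delta(x,y)<\delta(y,z)$, and \emph{falling} otherwise. An increasing map from an ordered space into $\{0,1\}^N$ transports these notions to that space.

\begin{LEM}\label{comb}
For every finite ordered echeloned space $\bB$ there is another one, $\bB'$, with the following property. For every $N$ and every increasing map $B'\to\{0,1\}^N$ there is a copy of $\bB$ in $\bB'$ whose triples are all rising or all falling.
\end{LEM}
\begin{proof}
Call a triple \emph{equilateral} if it has only one level. Enlarge $\bB$ to $\bB^+$ by adding two new points $p,p'$ for each pair $y\prec z$ in $B$. Place $p$ before $y$ and $p'$ after $z$, in both cases with no point of $B$ in between, and make $\{p,y,z\}$ and $\{y,z,p'\}$ equilateral. Label the other new pairs arbitrarily.

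Apply Theorem~\ref{upper} once for each isomorphism type of three-point spaces. This gives $\bB'$ such that every $2$-colouring of its triples depends only on the isomorphism type on some copy of $\bB^+$. Take such a copy for the colours ``rising'' and ``falling'', and let $x\prec y\prec z$ lie in $B$.

If the equilateral triples are rising, use the point $p$ added for $y\prec z$. Then $x\prec p\prec y$, so $\delta(x,y)\leq\delta(p,y)<\delta(y,z)$. If they are falling, use the point $p'$ added for $x\prec y$. Then $y\prec p'\prec z$, so $\delta(y,z)\leq\delta(y,p')<\delta(x,y)$.
\end{proof}

\begin{PROP}\label{stepup}
For every ordered echeloned space $\bA$ with $h\geq1$ points there is a finite ordered echeloned space $\bB_{\bA}$ with the following property. For every $k\geq2$ there is a colouring $\psi_{\bA}$ of $[\tw_h(k)]^h$ with $k^{2^{h-1}}$ colours such that, under every increasing map $B_{\bA}\to\tw_h(k)$, the images of some two copies of $\bA$ have different colours.
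\end{PROP}
\begin{proof}
For $h=1$ take a two-point space and an injective colouring. Now let $\bA$ have $h+1$ points. Let $\bA_1$ be $\bA$ without its last point. Let $\bA_2$ be $\bA$ without its first point, with $\prec$ reversed.

Start with disjoint copies $X_1$ of $\bB_{\bA_1}$ and $X_2$ of the reverse of $\bB_{\bA_2}$, both labelled by rationals. Extend each copy of $\bA_1$ in $X_1$ to a copy of $\bA$ by a new point above $X_1\cup X_2$. Extend each reversed copy of $\bA_2$ in $X_2$ to a copy of $\bA$ by a new point below $X_1\cup X_2$. This is possible because $\QQ$ is dense and has no endpoints. Label the remaining pairs arbitrarily, call the result $\bB$, and let $\bB_{\bA}$ be the space $\bB'$ of Lemma~\ref{comb}.

Put $N=\tw_h(k)$ and identify the chain $\tw_{h+1}(k)$ with $\{0,1\}^N$. For $x_0<\dots<x_h$ let $\Delta=\{\delta(x_{i},x_{i+1})\mid i<h\}$. If $|\Delta|=h$, give $\{x_0,\dots,x_h\}$ the colour $(\psi_{\bA_1}(\Delta),\psi_{\bA_2}(\Delta))$. Otherwise give it any of these $k^{2^h}$ colours.

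Given an increasing map, take a copy of $\bB$ as in Lemma~\ref{comb}. Suppose its triples are rising. Then, for $x\prec y$ in this copy, $\delta(x,y)$ depends only on $x$, and it defines an increasing map $X_1\to N$. For a copy of $\bA$ whose first $h$ points lie in $X_1$, the set $\Delta$ is the image of these points. By induction, two such copies have colours that differ in the first component.

If the triples are falling, then $\delta(x,y)$ depends only on $y$ and defines a decreasing map $X_2\to N$. The same argument applies to the last $h$ points and the second component.
\end{proof}

\begin{THM}\label{lower}
Let $\bA$ be an ordered echeloned space with $a\geq2$ points and $m$ levels, and let $h=\max\{a,m\}$. There is a finite ordered echeloned space $\bB$ such that, for all sufficiently large $k$,
\[
R(\bA,\bB;k)\geq\tw_h\bigl(k^{2^{-h}}\bigr).
\]
\end{THM}
\begin{proof}
Put $j=\lfloor k^{2^{1-h}}\rfloor$. If $h=a$, then $R(\bA,\bB_{\bA};k)>\tw_h(j)$ by Proposition~\ref{stepup}.

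Suppose that $h=m$. Proposition~\ref{stepup}, applied to any space with $m$ points, gives a number $t\geq m$, independent of $k$, and a $k$-colouring $\psi$ of $[\tw_m(j)]^m$ with no homogeneous set of size $t$. Let $\bB$ consist of disjoint copies of $\bA$, one with level set $S$ for each $S\in[t]^m$, and give all other pairs the label $0$.

If $\bC$ has at most $\tw_m(j)$ levels, embed their chain into $\tw_m(j)$ and colour each copy of $\bA$ by the $\psi$-colour of its level set. The $t$ levels of a monochromatic copy of $\bB$ would be homogeneous for $\psi$, so there is no such copy. Thus $R(\bA,\bB;k)^2>\tw_h(j)$.

Since $h\geq2$, in both cases $R(\bA,\bB;k)\geq\tw_h(j/2)\geq\tw_h(k^{2^{-h}})$ for large $k$.
\end{proof}

A space with $a$ points has at most $\binom a2$ levels, and this number is attained. So we obtain:

\begin{COR}
Let $h(a)$ be the least $h$ for which there is a constant $c$ such that $R(\bA,\bB;k)\leq\tw_h((k|B|)^c)$ for all $\bA$ with $a\geq 2$ points, all finite $\bB$, and all $k\geq2$. Then
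\[
\binom a2\leq h(a)\leq\binom{a+1}2.
\]
\end{COR}

\section{Big Ramsey degrees of \texorpdfstring{$\bF$}{F}}\label{sec_big}

The \emph{big Ramsey degree} of $\bA$ in $\bF$ is the least $t$ such that $\bF\to(\bF)^{\bA}_{k,t}$ for all $k$. It is infinite if there is no such $t$. Hubi\v{c}ka, Kone\v{c}n\'y, Todor\v{c}evi\'c, and Zucker \cite{HKTZ} showed that edges have infinite degree in the universal homogeneous graph with countably many fixed labels. Their theorem does not cover $\bF$, since a copy of $\bF$ in itself may use a very sparse set of levels.

We use Todor\v{c}evi\'c's oscillation of sets of integers \cite{Tod98} (see \cite{CEW} for another application of oscillation to big Ramsey degrees). The additional idea is to let the label of a pair decide how much of the neighbourhoods of its two points is compared.

\begin{DEF}
Let $\lambda\colon[X]^2\to L$ be a map. A set $Y\subseteq X$ is \emph{rich} if the set $D$ of values of $\lambda$ on $[Y]^2$ is infinite, and for every finite $Y_0\subseteq Y$ and every $f\colon Y_0\to D$ there is $v\in Y\setminus Y_0$ with $\lambda(\{y,v\})=f(y)$ for all $y\in Y_0$.
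\end{DEF}

\begin{THM}\label{oscillation}
Let $X$ and $L$ be countable sets and $\lambda\colon[X]^2\to L$. There is a colouring $\chi\colon[X]^2\to\omega$ that takes every positive value on $[Y]^2$, for every rich set $Y\subseteq X$.
\end{THM}
\begin{proof}
We may assume that $X,L\subseteq\omega$. For finite $P,P'\subseteq\omega$, list their symmetric difference in increasing order, and let $\osc(P,P')$ be the number of maximal runs of elements that come from the same set. Define
\[
E_w(v)=\{\lambda(\{i,v\})\mid i\in X,\ i<w,\ i\neq v\}
\]
and
\[
\chi(\{u,v\})=\bigl\lfloor\tfrac12\osc(E_w(u),E_w(v))\bigr\rfloor,\qquad\text{where }w=\lambda(\{u,v\}).
\]

Let $Y$ be rich, with label set $D$, and let $n\geq1$. Pick distinct $x_1,\dots,x_n\in Y$ and a label $w\in D$ greater than all of them. By richness we can choose, one after another, distinct points $v_s\in Y\setminus\{x_1,\dots,x_n\}$ for $s\in D^n$ such that
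\[
\lambda(\{x_i,v_s\})=s_i\quad(1\leq i\leq n),\qquad\lambda(\{v_s,v_t\})=w\quad(s\neq t).
\]
Fix a non-principal ultrafilter $U$ on $D$. Put $K(s)=E_w(v_s)$ for $s\in D^n$. For shorter sequences define, by downward recursion,
\[
K(s)=\bigl\{e\in\omega\bigm|\{d\in D\mid e\in K(s^\frown d)\}\in U\bigr\}.
\]
By downward induction, $K(s)$ has at most $w$ elements and contains all entries of $s$.

Suppose that $s$ has length less than $n$ and $K(s)\subseteq[0,b]$. Then $U$-almost every $d$ satisfies $d>b$ and $K(s^\frown d)\cap[0,b]=K(s)$. For such $d$, the set $K(s^\frown d)$ is $K(s)$ together with a block of numbers above $b$. This block is non-empty, as it contains $d$.

Start with two empty sequences and extend them alternately in this way, each time taking $b$ above both current sets. After $2n$ steps we reach $s,t\in D^n$ such that the symmetric difference of $K(s)$ and $K(t)$ consists of $2n$ successive non-empty blocks, belonging alternately to $K(s)$ and to $K(t)$. In particular $s\neq t$. So $\lambda(\{v_s,v_t\})=w$, and $\chi(\{v_s,v_t\})=n$.
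\end{proof}

\begin{COR}\label{bigdeg}
Let $\bA$ be a finite echeloned space with at least two points, and let $\bC$ be any countable echeloned space. Then $\bC\not\to(\bF)^{\bA}_{t+1,t}$ for every $t\geq1$. In particular, $\bA$ has infinite big Ramsey degree in $\bF$.
\end{COR}
\begin{proof}
Let $\lambda$ send each pair in $\bC$ to its level. Every copy of $\bF$ is rich, by \cite[Lemma 3.4, Proposition 3.13, and Theorem 3.17]{GPPPS}. Fix distinct $p,q\in A$ and colour an embedding $e$ by the residue of $\chi(\{e(p),e(q)\})$ modulo $t+1$, with $\chi$ from Theorem~\ref{oscillation}. All two-point spaces are isomorphic. Hence, by universality and homogeneity, every pair in a copy of $\bF$ equals $\{e(p),e(q)\}$ for some embedding $e$ into that copy. So all $t+1$ colours occur.
\end{proof}

Theorem~\ref{oscillation} makes no use of an order on $L$. This allows us to answer \cite[Problem 1.3]{HKTZ}.

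\begin{COR}\label{equivpairs}
Consider the class of finite sets equipped with an equivalence relation on their two-element subsets. In its Fra\"\i ss\'e limit, every finite substructure with at least two points has infinite big Ramsey degree.
\end{COR}
\begin{proof}
Let $\lambda$ send each pair to its equivalence class, and let $Y$ be a copy of the limit. It meets infinitely many classes. Given $Y_0$ and $f$ as in the definition of richness, enlarge $Y_0$ within $Y$ by a pair from each class $f(y)$. Then $f$ is part of the description of a one-point extension, which is realised in $Y$. So $Y$ is rich, and the proof of Corollary~\ref{bigdeg} applies.
\end{proof}

\section{A Ramsey theorem for countable targets}\label{sec_infinite}

Erd\H{o}s, Hajnal, and P\'osa \cite{EHP} showed that every countable graph has a host, possibly uncountable, for finite colourings of edges. For uncountable targets this can consistently fail, by Hajnal and Komj\'ath \cite{HK88}, while Shelah \cite{She89} obtained general positive results in a forcing extension. Here we build a host directly from a measurable cardinal.

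Let $\kappa$ be measurable, with a normal ultrafilter $U$. We use the following standard facts (see \cite[Chapters 9 and 10]{Jech}). The cardinal $\kappa$ is strongly inaccessible. Every tree of height $\kappa$ with levels of size less than $\kappa$ has a cofinal branch. For finite $r$, every finite colouring of $[\kappa]^r$ has a homogeneous set in $U$ (Rowbottom's theorem). The next lemma is a well-known consequence.

\begin{LEM}\label{filters}
Let $\calF$ be a proper $\kappa$-complete filter on a set, and let $S_\alpha$ $(\alpha<\kappa)$ be subsets of that set. Then $\calF$ extends to a proper $\kappa$-complete filter that contains $S_\alpha$ or its complement, for each $\alpha$.
\end{LEM}
\begin{proof}
Let $S^1_\beta=S_\beta$, and let $S^0_\beta$ be its complement. Consider the tree of all $e\colon\alpha\to2$, $\alpha<\kappa$, for which $\bigcap_{\beta<\alpha}S_\beta^{e(\beta)}$ meets every member of $\calF$. Since $2^{|\alpha|}<\kappa$ and $\calF$ is $\kappa$-complete, each level is non-empty and has size less than $\kappa$. The intersections along a cofinal branch, together with $\calF$, generate the required filter.
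\end{proof}

We now prove an infinite counterpart of Theorem~\ref{transfer}.

\begin{PROP}\label{inftransfer}
Let $L$ be a set with $0<|L|<\kappa$. There are disjoint sets $V_u$ $(u<\omega)$ of size $\kappa$, with union $V$, and a map $\lambda\colon[V]^2\to L$ with the following property. For all finite $a,k\geq 1$ and every $\chi\colon[V]^a\to k$ there are colours $Z(J,h)$, for $J\in[\omega]^a$ and $h\colon[J]^2\to L$, such that for every $g\colon[\omega]^2\to L$ some $x\in\prod_{u<\omega}V_u$ satisfies \eqref{realise} with $I=\omega$ and $r=2$.
\end{PROP}
\begin{proof}
Well-order $L$, and order $\omega\times L$ lexicographically. Let $\calY$ be the set of increasing maps $\omega\times L\to\kappa$. It has size $\kappa$. Put $V_v=\{v\}\times\kappa^v\times\calY$. For $u<v$, give the pair of points $(u,s,y)$ and $(v,s',y')$ the label $\ell$ if
\[
s'(u)=y(v,\ell).
\]
There is at most one such $\ell$. Label all remaining pairs arbitrarily. Let $\calF_0$ be the filter on $\calY$ generated by the sets $\{y\mid\im y\subseteq H\}$ with $H\in U$. It is proper and $\kappa$-complete.

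Let $\chi$ be given, and consider $J\in[\omega]^a$ and $h\colon[J]^2\to L$. Put $j=\max J$. For $u\leq j$ let $r(u)$ be the number of elements of $J$ above $u$, and put
\[
\Omega_u=\calY\quad\text{if }u\in J,\qquad\Omega_u=[\kappa]^{r(u)}\quad\text{if }u\notin J.
\]
Each $z\in\prod_{u\leq j}\Omega_u$ determines points $(v,s_v,z_v)\in V_v$, for $v\in J$, as follows. If $u<v$ and $u\in J$, then $s_v(u)=z_u(v,h(\{u,v\}))$. If $u\notin J$, then $(s_v(u))_{v\in J,\,v>u}$ is the increasing enumeration of $z_u$. Let $\phi_{j+1}(z)$ be the colour of the set of these points.

By downward recursion we define $\phi_u\colon\prod_{w<u}\Omega_w\to k$ for $u\leq j$, with the help of proper $\kappa$-complete filters $\calF_0\subseteq\dots\subseteq\calF_a$ that do not depend on $J$ and $h$:
\begin{itemize}
\item if $u\notin J$, then $\phi_u(z)$ is the value that $\phi_{u+1}(z,\cdot)$ takes on $[H]^{r(u)}$ for some $H\in U$;
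\item if $u\in J$, then $\phi_u(z)$ is the value that $\phi_{u+1}(z,\cdot)$ takes on some member of $\calF_{r(u)+1}$.
\end{itemize}
The first value exists by Rowbottom's theorem. To secure the second, observe that for $u\in J$ with $r(u)=i$ the definition of $\phi_{u+1}$ involves only $U$ and $\calF_1,\dots,\calF_i$. As $J$, $h$, and $z$ vary, these maps $\phi_{u+1}(z,\cdot)$ have at most $\kappa$ fibres altogether. So Lemma~\ref{filters} provides $\calF_{i+1}\supseteq\calF_i$ deciding all of them, successively for $i=0,\dots,a-1$. The function $\phi_0$ has no arguments. Let $Z(J,h)$ be its value.

For $y_0,y_1,\ldots\in\calY$, a map $g\colon[\omega]^2\to L$, and $J\in[\omega]^a$, put $h=g\restr J$ and, for $u\leq\max J$,
\[
z_u=\begin{cases}y_u&\text{if }u\in J,\\ \{y_u(v,g(\{u,v\}))\mid v\in J,\ v>u\}&\text{if }u\notin J.\end{cases}
\]
We choose the $y_u$ recursively so that, for all $g$ and all $J$ with $\max J\geq u$,
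\begin{equation}\label{limit}
\phi_{u+1}(z_0,\dots,z_u)=\phi_u(z_0,\dots,z_{u-1}).
\end{equation}
Once $y_0,\dots,y_{u-1}$ are chosen, the data $(J,h,z_0,\dots,z_{u-1})$ take at most $|L|+\aleph_0<\kappa$ values. Fix one of them. If $u\in J$, then \eqref{limit} holds for all $y_u$ in a member of $\calF_a$. If $u\notin J$, then it holds, regardless of $g$, whenever $\im y_u$ lies in the relevant homogeneous set, and so for all $y_u$ in a member of $\calF_0$. As $\calF_a$ is proper and $\kappa$-complete, some $y_u$ meets all the requirements.

Given $g$, put $x_v=\bigl(v,(y_u(v,g(\{u,v\})))_{u<v},y_v\bigr)$. Then $\lambda(\{x_u,x_v\})=g(\{u,v\})$. Since each $y_u$ is increasing, the points determined by $(z_0,\dots,z_j)$ are exactly the $x_v$ with $v\in J$. Repeated use of \eqref{limit} now gives
\[
\chi(x_J)=\phi_{j+1}(z_0,\dots,z_j)=Z(J,g\restr J).\qedhere
\]
\end{proof}

Two more classical results are needed. By the Erd\H{o}s--Rado theorem, for finite $m$ every colouring of $[\beth_\omega]^m$ with $2^{\aleph_0}$ colours has an uncountable homogeneous set (see \cite[Chapter 9]{Jech}). By a theorem of Laver, for each $d$ there is a finite $t_d$ such that every finite colouring of $[\QQ]^d$ takes at most $t_d$ values on $[Q']^d$ for some $Q'\subseteq\QQ$ isomorphic to $\QQ$ (see \cite[Chapter 6]{Tod10}).

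\begin{THM}\label{infinite}
Let $\kappa$ be a measurable cardinal. There is an ordered echeloned space $\bC$ of size $\kappa$ such that the following hold for all finite $a\geq2$ and $k\geq 2$.
\begin{enumerate}[(i)]
\item If $\bA$ is an ordered echeloned space with $a$ points, and $\bB$ is an ordered echeloned space whose points have order type $\omega$ and whose levels are well-ordered, then $\bC\to(\bB)^{\bA}_k$.
\item If $\bA$ is an echeloned space with $a$ points and $m$ levels, then $\bC\to(\bF)^{\bA}_{k,t}$ for $t=a!\,t_{a+m}$. Here the order on the points of $\bC$ is disregarded.
\end{enumerate}
\end{THM}
\begin{proof}
Let $L$ be the chain $\QQ$ followed by the ordinal $\beth_\omega$. Let $\bC$ be given by the labelling of Proposition~\ref{inftransfer}, ordered so that $V_0\prec V_1\prec\cdots$.

(i) Extend the given colouring to all $a$-element sets and take $Z$ from the proposition. Colour each $S\in[\beth_\omega]^m$, where $m$ is the number of levels of $\bA$, by the function $J\mapsto Z(J,g^{\bA}_{J,S})$ on $[\omega]^a$. There are at most $2^{\aleph_0}$ such functions, so there is an uncountable homogeneous set. It contains a set $D$ isomorphic to the chain of levels of $\bB$. By Ramsey's theorem, the function common to all $S\in[D]^m$ is constant on $[I]^a$ for some infinite $I\subseteq\omega$.

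Choose $g$ so that $g\restr I$ makes $I$ a copy of $\bB$ with level set $D$, and take $x$ as in the proposition. By Observation~\ref{patterns}, the set $\{x_u\mid u\in I\}$ is a monochromatic copy of $\bB$.

(ii) Let $\bA_1,\dots,\bA_{a!}$ be the expansions of $\bA$ by the linear orders on $A$. Each embedding of $\bA$ into $\bC$ is an embedding of exactly one $\bA_i$. Colour an $a$-element set by the vector whose $i$-th entry is the colour of the embedding of $\bA_i$ onto that set, or $0$ if there is none. Let $Z=(Z_i)_{i\leq a!}$ be given by the proposition.

Fix a bijection $\nu\colon\QQ\to\omega$, and give rationals $q_1<\dots<q_{a+m}$ the colour
\[
\bigl(Z_i(J,g^{\bA_i}_{J,S})\bigr)_{i\leq a!},\qquad\text{where }J=\nu[\{q_1,\dots,q_a\}],\quad S=\{q_{a+1},\dots,q_{a+m}\}.
\]
Take $Q'$ from Laver's theorem, and fix $q\in Q'$. Let $I$ be the $\nu$-image of the part of $Q'$ below $q$, and let $D$ be the part above $q$. Then $I$ is infinite, and $D\cong\QQ$ is isomorphic to the chain of levels of $\bF$ by \cite[Lemma 3.4]{GPPPS}. Choose $g$ so that $g\restr I$ makes $I$ a copy of $\bF$ with level set $D$, and take $x$ as in the proposition. The colour of any embedding of $\bA$ into $\{x_u\mid u\in I\}$ is an entry of one of at most $t_{a+m}$ vectors of length $a!$.
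\end{proof}

\begin{REM}
No countable space can replace $\bC$, even for $a=2$. For (ii) this is Corollary~\ref{bigdeg}. For (i) it follows from Theorem~\ref{oscillation}, on taking for $\bB$ the chain $\omega$ with a labelling $[\omega]^2\to\omega$ that makes it rich. We do not know whether a space with properties (i) and (ii) can be constructed in ZFC.
\end{REM}

\end{document}
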